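# Crack states of an elastically interacting disordered solid: The range of validity of maximum entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toussaint and Pride postulated that the crack states of a slowly strained disordered solid maximize Shannon's entropy at fixed mean work, and left the case of interacting cracks open. We settle this question for cracks that lower the local stiffness by a small fraction $\delta$. The starting point is Griffith's criterion with exact linear elasticity, including shielding and the nonsummable $r^{-D}$ tail of the interaction. For every sample size and every order of breaking within avalanches, the true ensemble is shown to coincide with a Boltzmann ensemble except on a fraction $O(\delta^{3/2}\ln^{5/2}(1/\delta))$ of the cells. That ensemble requires the crack number as a second constraint and has an explicit positive temperature. The original law errs at order $\delta$ whatever its temperature, and below half damage it gives crack correlations of the wrong sign. For a sample of fixed size we also obtain the complete second-order probability. It contains a three-body term that no temperature or chemical potential can reproduce.

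## I. INTRODUCTION

A brittle solid under slowly increasing strain accumulates cracks, and each new crack alters the load on every other part of the sample. The only randomness lies in the breaking energies present from the start. The basic statistical question is how probable each crack pattern is at a given strain.

Toussaint and Pride [1] proposed the answer $p_j\propto e^{-E_j/T}$, where $E_j$ is the mean work needed to create pattern $j$ and $T$ is negative early in the loading. They built a theory of localization on this law, using a weak-contrast expansion of the elastic energy [2]. The law was postulated, and had been verified only for fiber bundles with global load sharing [3].

The closest later work is by the same authors [4]. For interactions that only amplify the load, they bounded the probability of a pattern from above and below and noted that the bounds agree to first order in the coupling. The result is an Ising model, which they identified with maximum entropy at fixed energy and crack number. Both the Ising form and the second constraint are due to them. Their argument excludes shielding, keeps only pair energies, and gives no control of the error as the sample grows.

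These restrictions matter for an elastic solid. Its interaction changes sign with direction [5], so a cell may break and later be unloaded, and the outcome of an avalanche can depend on the order of breaking. The interaction is also not absolutely summable. However weak the cracks are, a large enough sample can build up large local overloads in the course of an avalanche.

Our principal result, Theorem 1, removes these restrictions and determines which Boltzmann laws are correct to first order. The main idea is to give up on bounding the fields inside an avalanche. Griffith's energy balance, which does not depend on the order of events, limits how many cracks those fields can create. Theorem 2 then goes one order beyond Ref. [4] and shows that maximum entropy fails there even with both constraints.

## II. THE CRACKING SOLID AND ITS ENSEMBLE

### A. Elastic energy of a crack state

The sample is a periodic box of $L^D$ sites with $\nu$ cells per site, so that there are $N=\nu L^D$ cells. A crack state is a set $S$ of broken cells. Its indicator $\sigma$ is used both as a vector and as a diagonal matrix, and other sets are identified with their indicators in the same way. Averages over cells are normalized:

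$$\langle\phi,\psi\rangle=\frac1N\sum_i\phi_i\psi_i,\qquad \|\phi\|_r=\langle1,|\phi|^r\rangle^{1/r},\qquad |A|=\langle 1,A\rangle .$$

The number of cracks is $n=N|S|$.

Give strain fields the norm whose square is twice the intact elastic energy. Each cell carries a strain mode $\mathbf n_i$. These modes are orthonormal, and each has amplitude $\varepsilon$ in the intact sample. A crack multiplies the stiffness of its mode by $1-\delta$. Let $\Gamma_{ij}$ be the matrix element, between $\mathbf n_i$ and $\mathbf n_j$, of the orthogonal projector onto compatible periodic strain fluctuations. Then $\Gamma$ is symmetric and $0\le\Gamma\le1$.

Minimizing the energy at fixed mean strain gives the mode amplitudes $\varepsilon e_i$ and the stored energy exactly:

$$e=1+\delta\Gamma\sigma e,\qquad \mathcal E(S)=\mathcal E_0-\lambda NR(S),\qquad R(S)=\langle\sigma,e\rangle. \tag{1}$$

Here $\lambda=\delta\varepsilon^2/2$ is called the load. Breaking one more cell $i$ releases the energy $\lambda g_i(S)$, where

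$$g_i(S)=N[R(S\cup\{i\})-R(S)].$$

We make three assumptions, with constants independent of $L$.

- **(H1)** $\Gamma$ is translation invariant, $\Gamma 1=0$, and all diagonal entries equal $\gamma$.
- **(H2)** For cells a distance $r$ apart, $|\Gamma_{ij}|\le C_0(1+r)^{-D}$. Moving either cell by one lattice step changes $\Gamma_{ij}$ by at most $C_0(1+r)^{-D-1}$.
- **(H3)** Some off-diagonal entry has modulus at least $c_0>0$.

Examples are the hypercubic fuse network driven along a diagonal, the triangular spring network in dilation, and planar shear cracks with the Eshelby symbol $4\hat k_x^2\hat k_y^2/|\hat k|^4$, where $\hat k_a=2\sin(k_a/2)$. Their symbols satisfy $|\partial^\alpha\hat\Gamma(k)|\le C|k|^{-|\alpha|}$, which gives (H2) by the usual dyadic decomposition.

We write $K=\Gamma-\gamma$ for the off-diagonal part of $\Gamma$. Its operator norm is at most 1, and $K1=-\gamma1$.

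### B. Griffith histories

The breaking energies $x_i>0$ are independent, with distribution function $F$ and bounded density $f$. We assume that $F$ is three times continuously differentiable near the final load $\lambda$ and that $f(\lambda)>0$. The log-odds of breaking is

$$\ell=\ln\frac{F}{1-F}.$$

The load $t$ rises from $0$ to $\lambda$, and cells break one at a time. Let $S(t)$ be the state after all events at loads up to $t$. We require only the two halves of Griffith's criterion.

- **(G1)** If cell $i$ breaks at load $t$ when the state is $S$, then $x_i\le t\,g_i(S)$.
- **(G2)** At every load, $x_i>t\,g_i(S(t))$ for all $i\notin S(t)$.

When several cells are unstable, any rule may choose among them. The rule may be random and may use all the $x_i$. The law of $S(\lambda)$ is denoted by $P$. The limit $\delta\to0$ is taken at fixed $\lambda$ and $F$, so a finite fraction of the cells is broken.

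### C. Comparison with Boltzmann ensembles

Entropy maximization at fixed mean stored energy and crack number gives weights $e^{-\beta(\mathcal E-\mu n)}$. It is convenient to trade $\mu$ for a parameter $p\in(0,1)$ and write

$$Q_{p,\beta}(S)\propto\Big(\frac p{1-p}\Big)^{n}e^{-\beta[\mathcal E(S)+\lambda a_pn]},\qquad a_p=1+\delta\gamma(1-2p). \tag{2}$$

Every pair $(\beta,\mu)$ is obtained for some $p$.

Two ensembles are compared through Ornstein's distance

$$d(P,P')=\min\mathbb E\,|S\triangle S'|,$$

where the minimum is over joint laws with marginals $P$ and $P'$. It is the least mean fraction of cells that must be altered to turn one ensemble into the other. In particular, it controls all spatially averaged correlation functions. Define

$$\bar\lambda=\lambda[1+\delta\gamma(1-2F(\lambda))],\qquad p_*=F(\bar\lambda),\qquad \beta_*=2\ell'(\lambda)=\frac{2f(\lambda)}{F(\lambda)[1-F(\lambda)]}, \tag{3}$$

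and set $\Lambda=\ln(1/\delta)$ and $\Theta=\delta^{3/2}\Lambda^{5/2}$.

**Theorem 1.** *Let $(p,\beta)$ range over a compact subset of $(0,1)\times\mathbb R$. There are positive constants $\delta_0,c,C$, independent of the sample size and of the avalanche rule, such that for $\delta<\delta_0$*

$$c\big(|p-p_*|+\delta|\beta-\beta_*|\big)-C\Theta\ \le\ d(P,Q_{p,\beta})\ \le\ C\big(|p-p_*|+\delta|\beta-\beta_*|+\Theta\big). \tag{4}$$

The proof occupies Secs. III and IV. Throughout Secs. III–V, $\delta$ is small and all constants have the uniformity stated in the theorem.

## III. THE ENERGY BALANCE OF AVALANCHES

### A. Elastic estimates

We use the Calderón–Zygmund theorem in the following form [6]. An operator on the discrete torus that is bounded in $\|\cdot\|_2$ and obeys (H2) has norm at most $Cr$ in $\|\cdot\|_r$ for $r\ge2$, with $C$ independent of $L$. Taking $r=\Lambda$ gives

$$\|\Gamma\phi\|_\Lambda+\|K\phi\|_\Lambda\le C\Lambda\|\phi\|_\Lambda. \tag{5}$$

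This exponent has two further advantages. First, Hölder's inequality gives, for every set $A$,

$$\langle A,|\phi\psi|\rangle\le\|\phi\|_\Lambda\|\psi\|_\Lambda|A|^{1-2/\Lambda}\le C\|\phi\|_\Lambda\|\psi\|_\Lambda\,(|A|+\delta^{11}). \tag{6}$$

The last step follows by treating $|A|\ge\delta^{11}$ and $|A|<\delta^{11}$ separately. Second, for any $O(\delta^{-2})$ vectors,

$$\big\|\max_k|\phi^{(k)}|\big\|_\Lambda\le\Big(\sum_k\|\phi^{(k)}\|_\Lambda^\Lambda\Big)^{1/\Lambda}\le C\max_k\|\phi^{(k)}\|_\Lambda. \tag{7}$$

*Near and far fields.* Let $M$ average over cells of the same type in a centered cube whose side is the least odd integer $s\ge1/\delta$. Put $M=0$ if this cube does not fit in the sample. Write

$$K=K^{\rm n}+M\Gamma M.$$

By (H2), distances up to $Cs$ contribute at most $C\ln s$ to a row sum of $|K^{\rm n}|$. At larger distances $|K^{\rm n}_{ij}|\le Cs\,r^{-D-1}$. The row sums are therefore at most $C\Lambda$. The diagonal entries have modulus at most $\delta$.

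Put $u=\delta\Lambda^2$. If a random set $B$ contains each cell independently with probability at most $Cu$, then

$$\mathbb E\langle B,|K^{\rm n}|B\rangle\le C\Lambda u^2,\qquad \mathbb E\|MB\|_\Lambda^2\le Cu^2. \tag{8}$$

The first bound follows from the row sums and the diagonal. The second is the standard binomial estimate: the mean of $s^D$ Bernoulli variables of parameter $q$ has $r$th moment at most $[C(q+r/s^D)]^r$.

*Higher Born terms.* Define $W$ and $g^1$ by

$$R(S)=|S|+\delta\langle\sigma,\Gamma\sigma\rangle+W(S),\qquad g^1(S)=1+\delta\gamma+2\delta K\sigma .$$

Then $W=\sum_{j\ge2}\delta^j\langle1,\sigma(\Gamma\sigma)^j1\rangle$. In the $j$th term, replace the $j+1$ factors $\sigma$ by $\sigma'$ one at a time. By Eqs. (5) and (6), each replacement costs at most $(C\delta\Lambda)^j(|S\triangle S'|+\delta^{11})$. Hence

$$|W(S)-W(S')|\le C\delta^2\Lambda^2(|S\triangle S'|+\delta^{11}). \tag{9}$$

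For $A$ disjoint from $S$ we have the exact increment

$$R(S\cup A)-R(S)=\langle A,g^1(S)\rangle+\delta\langle A,KA\rangle+W(S\cup A)-W(S). \tag{10}$$

We also need a lower bound on $g_i$. Let

$$G=(1-\delta\Gamma\sigma)^{-1}\Gamma=\Gamma^{1/2}(1-\delta\Gamma^{1/2}\sigma\Gamma^{1/2})^{-1}\Gamma^{1/2},$$

so that $\Gamma\le G\le(1-\delta)^{-1}$. A rank-one update of Eq. (1) gives $g_i=e_i^2/(1-\delta G_{ii})\ge(1+\delta\gamma)(2e_i-1)$. Now insert $e=1+\delta\Gamma\sigma1+\delta^2\Gamma\sigma\Gamma\sigma e$, in which $\|e\|_\Lambda\le2$ by Eq. (5). This gives a vector $\rho(S)\ge0$ such that

$$g_i(S)\ge g^1_i(S)-\rho_i(S)\quad(i\notin S),\qquad \|\rho(S)\|_\Lambda\le C\delta^2\Lambda^2. \tag{11}$$

### B. The surplus of a crack

Divide $[0,\lambda]$ into $\bar k=\lceil\delta^{-2}\rceil$ equal windows, with endpoints $t_0,\dots,t_{\bar k}$. Put $S_k=S(t_k)$ and $A_k=S_{k+1}\setminus S_k$. Let $\sigma^0$ be the state $\{i:x_i\le\bar\lambda\}$.

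Call a cell *exceptional* if $\lambda(|g^1_i-1|+\rho_i)>u$ in one of the states $S_0,\dots,S_{\bar k},\sigma^0$. By Eqs. (5), (7), (11) and Markov's inequality, the exceptional set $X$ satisfies

$$|X|\le(C\delta\Lambda/u)^\Lambda=(C/\Lambda)^\Lambda\le\delta^{11}$$

in every realization. By (G2), a cell outside $X$ that is intact at load $t_k$ has $x_i>t_k-u$.

The *surplus* of a cell $i\in A_k$ is

$$c_i=[x_i-t_kg_i^1(S_k)]_+ .$$

It measures the help that the cell needed from events within its own window. Summing (G1) over the window gives

$$\langle A_k,x\rangle\le t_{k+1}[R(S_{k+1})-R(S_k)],$$

because the release rates are positive and telescope in any order. In the other direction, (G2) and Eq. (11) give $x_i-t_kg^1_i(S_k)\ge-\lambda\rho_i(S_k)$ on $A_k$. Combining these two facts with Eqs. (6), (9) and (10), and using $t_{k+1}-t_k\le\lambda\delta^2$, we obtain

$$\langle A_k,c\rangle\le\lambda\delta|\langle A_k,KA_k\rangle|+C\delta^2\Lambda^2(|A_k|+\delta^{11}). \tag{12}$$

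Call $i\in A_k\setminus X$ *premature* if $x_i>t_k+2u$, and let $A_k^+$ be the set of such cells. A premature cell has

$$c_i\ge x_i-t_k-u\ge\tfrac12(x_i-t_k)\ge u. \tag{13}$$

Let $A_k'=\{i\in A_k:|x_i-t_k|\le2u\}$. Then $A_k\setminus A'_k\subset A_k^+\cup X$. By Eqs. (5) and (6), replacing $A_k$ by $A_k'$ on the right of Eq. (12) costs at most $C\delta\Lambda(|A_k^+|+\delta^{11})$. Equation (13) gives $\delta\Lambda|A_k^+|\le\langle A_k,c\rangle/\Lambda$, so the first part of this cost can be absorbed on the left. Thus

$$\langle A_k,c\rangle\le C\delta|\langle A'_k,KA'_k\rangle|+C\delta^2\Lambda^2|A'_k|+C\delta^{11}. \tag{14}$$

Now let $I$ be a fixed interval of loads of length at most $3u$, and let $B_I$ be the set of cells with $x_i$ within $2u$ of $I$. Equation (8) applies to $B_I$. The sets $A_k'$ with $t_k\in I$ depend on the history, but they are disjoint subsets of $B_I$. Since $M$ has nonnegative entries,

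$$\sum_{t_k\in I}|\langle A'_k,KA'_k\rangle|\le\langle B_I,|K^{\rm n}|B_I\rangle+\sum_{t_k\in I}\|MA_k'\|_2^2\le\langle B_I,|K^{\rm n}|B_I\rangle+\|MB_I\|_2^2 .$$

The right side no longer involves the history. Summing Eq. (14) therefore gives the central estimate

$$\mathbb E\sum_{t_k\in I}\langle A_k,c\rangle\le C\delta\Lambda u^2. \tag{15}$$

A premature crack ceases to matter once the load has passed its breaking energy. The remaining ones form the set $T$ of premature cells with $x_i>\lambda-u$. If $i\in T\cap A_k$ and $\lambda-t_k\in[ju,(j+1)u]$, then Eq. (13) gives $c_i\ge(j+1)u/4$. Applying Eq. (15) to each such interval,

$$\mathbb E|T|\le C\delta\Lambda u\sum_{0\le j\le\lambda/u}\frac1{j+1}\le Cu^2. \tag{16}$$

### C. The final state

Put $y=\lambda g^1(\sigma^0)$ and let $\sigma^1$ be the state $\{i:x_i\le y_i\}$. This state is obtained by breaking the cells independently and then revising each cell once. Since $K_{ii}=0$, the variable $y_i$ is independent of $x_i$. We now prove that

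$$\mathbb E\,|S(\lambda)\triangle\sigma^1|\le C\Theta. \tag{17}$$

Let $\Omega$ be the set of cells outside $X\cup T$ on which the two states disagree, and put $\omega_k=S_k-\sigma^0$. Outside $X$ we have $|y_i-\lambda|\le u$. There are two cases.

1. Suppose $i\in\Omega$ is intact at the end. Then $\lambda-u<x_i\le y_i$. By (G2) and Eq. (11),
$$y_i-x_i\le2\delta\lambda|(K\omega_{\bar k})_i|+\lambda\rho_i(S_{\bar k}).$$

2. Suppose $i\in\Omega\cap A_k$. Then $x_i>y_i\ge\lambda-u$. Since $i\notin T$, the cell is not premature, so $x_i\le t_k+2u$ and $t_k>\lambda-3u$. As $g_i^1(S_k)>0$,
$$x_i-y_i\le c_i+2\delta\lambda|(K\omega_k)_i|.$$

In both cases $i$ lies in $B=\{i:|x_i-\lambda|\le4u\}$. Let $\Omega_{\bar k}$ be the set in the first case, and let $\Omega_k=\Omega\cap A_k$ for $k<\bar k$. With sums restricted to $t_k>\lambda-3u$,

$$\langle\Omega,|x-y|\rangle\le\sum_k\langle A_k,c\rangle+\lambda\langle B,\rho(S_{\bar k})\rangle+2\delta\lambda\sum_k\langle\Omega_k,|K\omega_k|\rangle. \tag{18}$$

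The first two terms have mean at most $C\delta\Lambda u^2$, by Eqs. (15), (6) and (11).

For the last term, consider a cell outside $B\cup X$. If $x_i<\lambda-4u$, the cell belongs to both $S_k$ and $\sigma^0$. If $x_i>\lambda+4u$, it is not in $\sigma^0$, and it can be in $S_k$ only if it is in $T$. Consequently

$$\omega_k=B\omega_k+(S_k\cap T')+\omega_k',\qquad T'=T\setminus B,\qquad|\omega_k'|\le X .$$

We bound the contributions of these three parts to $\sum_k\langle\Omega_k,|K\omega_k|\rangle$.

The first part contributes at most $\langle B,|K^{\rm n}|B\rangle+\langle B,\max_k|M\Gamma MB\omega_k|\rangle$. By Eqs. (5)–(7), the second summand is at most $C\Lambda\|MB\|_\Lambda(|B|+\delta^{11})$. When $M\ne0$ we have $|B|\le\|MB\|_\Lambda$. Equation (8) then bounds the mean of both summands by $C\Lambda u^2$.

For the second part, let $\chi_k$ equal the sign of $K(S_k\cap T')$ on $\Omega_k$ and vanish elsewhere. These vectors have disjoint supports. Using $S_k=\bigcup_{l<k}A_l$ and the symmetry of $K$,

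$$\sum_k\langle\chi_k,K(S_k\cap T')\rangle=\sum_l\Big\langle A_l\cap T',K\sum_{k>l}\chi_k\Big\rangle\le\Big\langle T,\max_l\Big|K\sum_{k>l}\chi_k\Big|\Big\rangle .$$

By Eqs. (5)–(7) this is at most $C\Lambda(|T|+\delta^{11})$. By Eq. (16) its mean is at most $C\Lambda u^2$.

The third part contributes at most $(\bar k+1)|X|^{1/2}\le C\delta^{7/2}$.

Equation (18) thus gives $\mathbb E\langle\Omega,|x-y|\rangle\le C\delta\Lambda u^2=C\Theta^2$. The cells of $\Omega$ with $|x_i-y_i|>\Theta$ therefore have mean fraction at most $C\Theta$. By the independence of $x_i$ and $y_i$, the event $|x_i-y_i|\le\Theta$ has probability at most $2\Theta\sup f$. Adding $|X|$ and $\mathbb E|T|$ proves Eq. (17).

## IV. THE PROBABILITY DISTRIBUTION

### A. A one-step ensemble

Write $v=p(1-p)$ and $h(\sigma)=K(\sigma-p)$, so that $\|h\|_2\le1$. For $|\kappa|\le C\delta$, define an ensemble $\Pi_{p,\kappa}$ in two stages. First break each cell independently with probability $p$, and evaluate $h$ in that state. Then, independently for each cell, break it with probability $(\kappa h_i)_+/(1-p)$ if it is intact, and restore it with probability $(\kappa h_i)_-/p$ if it is broken. Probabilities above 1 are replaced by 1.

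Given $\sigma^0$, the state $\sigma^1$ is produced by flips of this kind, with $p=p_*$ and with $F(y_i)-p_*$ in place of $\kappa h_i$. Since $y_i=\bar\lambda+2\delta\lambda h_i+O(\delta^2)$,

$$F(y_i)-p_*=\kappa_*h_i+O(\delta^2(1+h_i^2)),\qquad\kappa_*=\delta\lambda\beta_*p_*(1-p_*).$$

Together with Eq. (17), this shows that

$$d(P,\Pi_{p_*,\kappa_*})\le C\Theta. \tag{19}$$

The first stages of two such ensembles can be coupled to differ on a mean fraction $|p-p'|$. Their fields $h$ then differ by $O(|p-p'|^{1/2})$ in root mean square. As $\delta|p-p'|^{1/2}\le\delta^2+|p-p'|$,

$$d(\Pi_{p,\kappa},\Pi_{p',\kappa'})\le C(|p-p'|+|\kappa-\kappa'|+\delta^2). \tag{20}$$

The low moments of $\Pi_{p,\kappa}$ are explicit. For any symmetric matrix $J$ with zero diagonal and operator norm at most 1,

$$\mathbb E|S|=p+O(\delta^2),\qquad\mathbb E\langle\sigma-p,J(\sigma-p)\rangle=\frac{2\kappa v}N\operatorname{tr}(JK)+O(\delta^2). \tag{21}$$

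To see this, write $\sigma=\sigma^0+\zeta$, where $\sigma^0$ is the first stage. Given the other cells of $\sigma^0$, the mean of $\zeta_i$ is $\kappa h_i+O(\delta^2h_i^2)$, and $h_i$ has bounded fourth moment. This gives the first formula and the cross term in the second. The term quadratic in $\sigma^0-p$ has mean zero. Given $\sigma^0$, the $\zeta_i$ are independent with means $O(\delta|h_i|)$, so $\mathbb E\langle\zeta,J\zeta\rangle=O(\delta^2)$.

### B. Reduction of the Boltzmann law

We next show that, for $(p,\beta)$ in a compact set,

$$d(Q_{p,\beta},\Pi_{p,\kappa})\le C\delta^{3/2},\qquad\kappa=\delta\lambda\beta v. \tag{22}$$

From $K1=-\gamma1$ we have

$$R(S)=a_p|S|+\delta\langle\sigma-p,K(\sigma-p)\rangle+W(S)+\text{const}. \tag{23}$$

Let $I_s$ be the Ising law obtained by weighting independent cells of density $p$ with $e^{sH}$, where $H=\frac12\sum_i(\sigma_i-p)h_i$. Then $Q_{p,\beta}\propto I_\theta\,e^{\beta\lambda NW}$, with $\theta=2\delta\lambda\beta$. We take $\theta\ge0$. The other case follows by changing the sign of $K$ in $I_s$ and $\Pi_{p,\kappa}$.

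Let $\pi_i$ be the probability under $I_s$ that $\sigma_i=1$ given the other cells. It is the logistic function of $\ln[p/(1-p)]+sh_i$, so $|\pi_i-p|\le s|h_i|/4$. Let $\partial_i\phi$ be the change in $\phi$ when $\sigma_i$ goes from 0 to 1, and define

$$\mathcal D(\phi,\psi)=\sum_i\mathbb E_s[\pi_i(1-\pi_i)\,\partial_i\phi\,\partial_i\psi].$$

We use a theorem of Anari *et al.* [7]. For an Ising law on $\{\pm1\}^N$ with arbitrary fields and a coupling matrix whose spectrum lies in $[0,1/2]$, one has $\operatorname{Ent}\phi\le C\mathcal D(\phi,\ln\phi)$ for all $\phi>0$, with a universal constant $C$. The theorem applies to $I_s$, whose coupling matrix may be taken as $s(K+1)/4$.

Linearization gives the Poincaré inequality $\operatorname{Var}\phi\le C\mathcal D(\phi,\phi)$, which is due to Eldan, Koehler and Zeitouni [8]. Moreover, if all $|\partial_i\phi|\le1$, then $\mathcal D(e^{t\phi},t\phi)\le t^2N\,\mathbb E_se^{t\phi}$. Herbst's argument and the Bobkov–Götze duality [9] therefore give

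$$d(P',I_s)^2\le\frac CN\,\mathrm{KL}(P'\|I_s)$$

for every law $P'$, where KL is the relative entropy.

*Removing the higher Born terms.* Let $d=d(Q_{p,\beta},I_\theta)$. Jensen's inequality and Eq. (9) give

$$\mathrm{KL}(Q_{p,\beta}\|I_\theta)\le\beta\lambda N(\mathbb E_QW-\mathbb E_\theta W)\le CN\delta^2\Lambda^2(d+\delta^{11}).$$

Hence $d\le C\delta^2\Lambda^2$.

*Switching on the interaction.* We construct a spin-flip process whose law at time $s$ is $I_s$. The construction uses a Poisson equation for Glauber dynamics, as in Stein's method [10]. For every $\phi$,

$$\mathcal D(\phi,H)=\mathbb E_s\Big[\phi\sum_i(\sigma_i-\pi_i)h_i\Big]=\operatorname{Cov}_s(\phi,2H-Y),\qquad Y=\sum_i(\pi_i-p)h_i .$$

Here $Y=\sum_i\psi(h_i)$ for a function with $|\psi'(z)|\le Cs|z|$ and $|\psi''|\le Cs$. Thus $|\partial_jY|\le|(K\psi'(h))_j|+Cs$, and $\sum_j(\partial_jY)^2\le Cs^2N$. By the Poincaré inequality, $\operatorname{Var}Y\le Cs^2N$.

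The same inequality shows that the equation $\mathcal D(\phi,\Psi)=\operatorname{Cov}_s(\phi,Y)$, required for all $\phi$, has a solution $\Psi$ with $\mathcal D(\Psi,\Psi)\le Cs^2N$. Put $w_i=(h_i+\partial_i\Psi)/2$, which does not depend on $\sigma_i$. Then

$$\frac{d}{ds}\mathbb E_s\phi=\operatorname{Cov}_s(\phi,H)=\sum_i\mathbb E_s[\pi_i(1-\pi_i)\,w_i\,\partial_i\phi].$$

This is the forward equation of the process that breaks cell $i$ at rate $\pi_i(w_i)_+$ and restores it at rate $(1-\pi_i)(w_i)_-$. Started from $I_0$, this process $\sigma(s)$ has law $I_s$.

Let $b_i(\sigma)$ equal $p(h_i)_+/2$ if $\sigma_i=0$ and $(1-p)(h_i)_-/2$ if $\sigma_i=1$. By the bounds on $\pi_i-p$ and $\mathcal D(\Psi,\Psi)$, the actual rates differ from $b_i(\sigma(s))$ by $O(\delta)$ in mean absolute value per cell. In particular, only a mean fraction $O(\delta)$ of the cells flips before time $\theta$.

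Consider a second process with the same initial state, in which each cell flips at most once, at the frozen rate $b_i(\sigma(0))$. Since $\kappa=\theta v/2$, its law at time $\theta$ is within $O(\delta^2)$ of $\Pi_{p,\kappa}$.

Couple the two processes so that they jump together at the smaller of their two rates. The rate of the second process differs from $b_i(\sigma(s))$ by at most $|h_i(\sigma(s))-h_i(\sigma(0))|$, plus $2|h_i(\sigma(0))|$ if cell $i$ has already flipped in either process. By the Cauchy–Schwarz inequality, both terms have mean $O(\delta^{1/2})$ per cell. Unshared jumps therefore affect a mean fraction $O(\theta\delta^{1/2})=O(\delta^{3/2})$ of the cells. This proves Eq. (22).

### C. Completion of the proof

The upper bound in Eq. (4) follows from Eqs. (19), (20) and (22).

For the lower bound, put $d=d(P,Q_{p,\beta})$. Comparing densities by means of Eq. (21) gives $|p-p_*|\le d+C\Theta$.

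Next fix a pair of distinct cells $i,j$, and let $J$ be half the adjacency matrix of the translates of this pair. Its row sums are at most 1, and the sum of its entries is at least $N/2\nu$. The observable in Eq. (21) then changes by at most $2|S\triangle S'|$ between two states. Let $C_{ij}$ be the mean of $(\sigma_i-p)(\sigma_j-p)$ averaged over translations, with $p=p_*$ in the case of $P$. Equations (19), (21) and (22) give

$$C_{ij}^{Q}=2\delta\lambda\beta v^2\,\Gamma_{ij}+O(\Theta),\qquad C_{ij}^{P}=4\delta\lambda f(\lambda)F(\lambda)[1-F(\lambda)]\,\Gamma_{ij}+O(\Theta). \tag{24}$$

The second expression is the first evaluated at $(p_*,\beta_*)$. Choosing the pair given by (H3), we find $\delta|\beta-\beta_*|\le C(d+|p-p_*|+\Theta)$. This completes the proof of Theorem 1. ∎

## V. THE TEMPERATURE

### A. A single constraint

Along the loading path, the Hamiltonian of Ref. [1], Eqs. (26)–(28), is a constant minus $(1-q)\lambda NR$, up to a volume factor, where $q<1$ is fixed by the disorder. The postulated law is therefore

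$$Q^{\rm TP}_\beta\propto e^{\beta\lambda NR},$$

where $\beta$ has the sign of the temperature. This is Eq. (2) with $\ln[p/(1-p)]=\beta\lambda a_p$.

**Corollary 1.** *If $\ell(\lambda)\ne2\lambda\ell'(\lambda)$, then for small $\delta$ and every sample size and avalanche rule,*

$$\inf_{\beta\in\mathbb R}d(P,Q^{\rm TP}_\beta)\ge c\,\delta .$$

For bounded $\beta$, we have $\beta\lambda=\ell(\lambda)+O(|p-p_*|+\delta)$, whereas $\beta_*\lambda=2\lambda\ell'(\lambda)$. Hence $|p-p_*|+\delta|\beta-\beta_*|\ge c\delta$, and Eq. (4) applies.

To exclude large $|\beta|$, note that the mean of $R$ increases with $\beta$ and that $|S|\le R\le|S|/(1-\delta)$. At $\beta\lambda=\pm(|\ell(\lambda)|+1)$, Eqs. (21) and (22) put the density above or below $p_*$ by a fixed amount. For small $\delta$ it remains so beyond these values. ∎

The hypothesis holds whenever $F(\lambda)\le1/2$. For the disorder $F=(x/x_{\max})^m$ with $m>1$ used in Ref. [1], it holds at every load below $x_{\max}$, because

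$$2\lambda\ell'=\frac{2m}{1-F}>\ln\frac1{1-F}>\ell .$$

The error is qualitative. Below half damage, matching the density forces $\beta\simeq\ell/\lambda<0$, which is the negative temperature of Ref. [1]. By Eq. (24), that law makes mutually amplifying cracks avoid each other and mutually shielding cracks cluster. The solid does the opposite.

### B. Two constraints

**Corollary 2.** *Among all laws with the same mean crack number and mean stored energy as $P$, the law of greatest Shannon entropy lies within $C\delta^{3/2}\Lambda^{7/2}$ of $P$. Its inverse temperature is $\beta_*+O(\delta^{1/2}\Lambda^{7/2})$.*

For $|\beta-\beta_*|\le1$ there is a unique chemical potential, continuous in $\beta$, that gives the density of $P$. By Eqs. (19), (21) and (22), it corresponds to $p=p_*+O(\Theta)$.

Now compare the means of Eq. (23), written with $p=p_*$. By Eqs. (5) and (6), the quadratic form changes by at most $C\Lambda(|S\triangle S'|+\delta^{11})$ between two states, so its mean follows from Eq. (21) with $J=K$, up to $O(\Lambda\Theta)$. The two laws are within $O(\delta)$ of each other, so by Eq. (9) their means of $W$ differ by $O(\delta^3\Lambda^2)$. Thus

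$$\mathbb E_QR-\mathbb E_PR=2\delta^2\lambda v^2(\beta-\beta_*)\,\frac{\operatorname{tr}K^2}N+O(\delta\Lambda\Theta).$$

By (H3), $\operatorname{tr}K^2/N$ is bounded below. The difference therefore vanishes for some $\beta$ with $|\beta-\beta_*|\le C\Lambda\Theta/\delta$. A Boltzmann law that meets the constraints is the unique entropy maximizer, and Eq. (4) bounds its distance from $P$. ∎

The temperature $1/\beta_*=F(1-F)/2f$ is positive. Written in terms of release rates, the first-order weights of Ref. [4] agree with ours. The inverse temperature given there (Eq. (43) of the arXiv version) is $\beta_*/2$, because the release rate in their Eq. (7) omits the factor 2 produced by the double sum in their Eq. (4). The lower bound in Theorem 1 excludes that value.

## VI. THE SECOND ORDER

In this section the sample is fixed and constants may depend on $N$. We write $g_i$ for $g_i(S\setminus\{i\})$. Unless another argument is shown, $F$, $f$ and $\ell$ are evaluated at $\lambda$. For three distinct cells, put

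$$U_{ijk}=K_{ij}K_{ik}+K_{ij}K_{jk}+K_{ik}K_{jk}.$$

**Theorem 2.** *For every avalanche rule and every state $S$,*

$$\ln P(S)=\sum_i\big[\sigma_i\,\ell(\lambda g_i)+\ln(1-F(\lambda g_i))\big]-\sum_{i<j}(2\delta\lambda fK_{ij})^2\,\varphi_{ij}+O(\delta^3), \tag{25}$$

*where*

$$\varphi_{ij}=\frac{\sigma_i\sigma_j}{F^2}\ \text{ if }K_{ij}>0,\qquad\varphi_{ij}=\frac{(\sigma_i-\sigma_j)^2}{2F(1-F)}\ \text{ if }K_{ij}\le0 .$$

*If some $U_{ijk}\ne0$ and $2\lambda\ell''+\ell'\ne0$, then for small $\delta$ every Boltzmann law (2) satisfies $d(P,Q_{p,\beta})\ge c\,\delta^2$.*

### A. Probability of a state

Call $S$ *self-consistent* if, for every $i$, we have $\sigma_i=1$ exactly when $x_i\le\lambda g_i$. The first sum in Eq. (25) is the logarithm of the probability of this event. We compare it with the event that the history ends in $S$.

At fixed $N$, all $g_i=1+O(\delta)$. There is therefore $z=O(\delta)$ such that each cell with $x_i\le2\lambda$ breaks at a load within $z$ of $x_i$, if the loading is continued that far. We take $z$ large enough that cells with $|x_i-\lambda|>z$ have the same state in the history and in every self-consistent state.

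Consider the band $|x_i-\lambda|<5z$. It contains three or more cells with probability $O(\delta^3)$. Suppose it contains at most one cell, or two cells of which one has $x_i<\lambda-3z$. Then the undecided cell, if there is one, can break only after all the other cracks are in place. The history ends in the unique self-consistent state.

In the remaining case, two cells $i,j$ evolve after all the other cracks are in place. Let $t_i,t_j$ be the loads at which each would break alone. Breaking either one lowers the other's load by $\alpha+O(\delta^2)$, where $\alpha=2\delta\lambda K_{ij}$. The cell with the smaller load goes first. The resulting state is self-consistent, but other self-consistent states are missed, as follows.

- If $\alpha>0$, the state with both cells broken is self-consistent but not reached when $t_i,t_j\in(\lambda,\lambda+\alpha]$. This square has probability $\alpha^2f^2+O(\delta^3)$.
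- If $\alpha<0$, the state with only $i$ broken is self-consistent but not reached when $\lambda-|\alpha|<t_j<t_i\le\lambda$. This triangle has probability $\alpha^2f^2/2+O(\delta^3)$. The same holds with $i$ and $j$ exchanged.

The $O(\delta^2)$ displacements of the boundaries affect only areas $O(\delta^3)$. The other cells take their values in $S$ with the probabilities of independent cells, up to $O(\delta)$. Dividing the missed probabilities by $F^n(1-F)^{N-n}$ gives the second sum in Eq. (25).

### B. The three-body term

The Born series gives

$$\partial_jg_i=2\delta K_{ij}+O(\delta^2),\qquad\partial_j\partial_kg_i=N\,\partial_i\partial_j\partial_kR=2\delta^2U_{ijk}+O(\delta^3).$$

Up to $O(\delta^3)$, a smooth function of $g_l$ is a polynomial of degree two in the other cells. Hence $\partial_i\partial_j\partial_k$ annihilates every term of Eq. (25) except $\sigma_l\,\ell(\lambda g_l)$ with $l\in\{i,j,k\}$. We obtain

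$$\partial_i\partial_j\ln P=4\delta\lambda\ell'K_{ij}+O(\delta^2),\qquad\partial_i\partial_j\partial_k\ln P=\delta^2(6\lambda\ell'+4\lambda^2\ell'')U_{ijk}+O(\delta^3). \tag{26}$$

For a Boltzmann law the same differences are $\beta\lambda[2\delta K_{ij}+O(\delta^2)]$ and $\beta\lambda[2\delta^2U_{ijk}+O(\delta^3)]$.

Suppose that $d(P,Q)\le\delta^2$. Every $P(S)$ is bounded below, so $|\ln P-\ln Q|\le Cd(P,Q)$ on all states. Since $U_{ijk}\neq0$, some pair has $K_{ij}\ne0$, and this pair forces $\beta=\beta_*+O(\delta)$. Then

$$\partial_i\partial_j\partial_k\ln\frac PQ=\delta^2(2\lambda\ell'+4\lambda^2\ell'')U_{ijk}+O(\delta^3)=\delta^2\,\varepsilon^2\frac{d^2\ell}{d\varepsilon^2}\,U_{ijk}+O(\delta^3). \tag{27}$$

It follows that $d(P,Q)\ge c\delta^2$. ∎

The obstruction is thus the curvature of the log-odds as a function of strain. No distribution of positive breaking energies removes it at all loads, because $\ell\to-\infty$ as $\varepsilon\to0$. For $F=(x/x_{\max})^m$ the curvature factor is $2m[(2m+1)F-1]/(1-F)^2$, which vanishes at a single load.

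The condition on $U_{ijk}$ is easily met. For the fuse and spring networks, $\Gamma$ is a projector, and the sum of $U_{ijk}$ over unordered triples is $N\gamma(2\gamma-1)/2$. This is nonzero for $L\ge3$.

### C. The exact mean work

The Hamiltonian of Ref. [1] approximates the mean work, so one may ask whether the exact mean work would rescue the single constraint. It does not.

The work done on the sample is the stored energy plus the energy released at the successive breaks. Its mean given $S$ is therefore $\mathcal E_0-(\lambda-\bar x)n+O(\delta)$, where $\bar x<\lambda$ is the mean of the breaking energies below $\lambda$.

At half damage, $\ln P(S)$ is constant up to $O(\delta)$. A law $Q$ exponential in the mean work can match this only if its inverse temperature is $O(\delta)$. Then $\partial_i\partial_j\ln Q=O(\delta^2)$, in conflict with Eq. (26). At that load the postulate therefore errs at order $\delta$ for every admissible disorder.

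## VII. CONCLUSIONS

For weak cracks with full elastic interactions, the status of entropy maximization can be read from the mechanics. With the single energy constraint of Ref. [1], it fails at the first order in which cracks interact. With the crack number added, it is correct at that order, with inverse temperature $2\ell'(\lambda)$ and an error that is uniform in the sample size and the avalanche rule. At second order it fails again, and Eq. (25) gives the probability that replaces it.

The results have three limits. Each cell has a single crack mode, whereas Ref. [2] also lets the length and orientation of a crack vary. Theorem 2 is proved at fixed sample size, and we do not know whether the exponent $3/2$ in Theorem 1 can be raised to 2 for all avalanche rules. Finally, the contrast must be small, so the theorems do not describe localization at strong contrast. They do show that the law used to predict localization already misses the sign of the crack correlations in the weakly interacting, lightly damaged solid.
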